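\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theo*}{Theorem}
\newtheorem*{prop*}{Proposition}

\newcommand{\Ql}{\overline{\mathbb Q_{\ell}}}
\newcommand{\Sss}{\overline{\mathrm S}^{\mathrm{ss}}}
\newcommand{\Lxi}{\overline{\mathcal L_{\xi}}}
\newcommand{\Axi}{\mathcal A_{\xi}}
\newcommand{\Mred}{\mathcal M_{\mathrm{red}}}
\newcommand{\Man}{\mathcal M^{\mathrm{an}}}
\newcommand{\GA}{\mathbb G(\mathbb A_f^p)}
\newcommand{\Xun}{X^{\mathrm{un}}(J)}
\newcommand{\HH}{\mathrm H}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\St}{\mathrm{St}_J}
\newcommand{\cInd}{\textup{c-Ind}}

\title{On the cohomology of the supersingular locus of the unitary Shimura
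varieties of signature $(1,2)$ and $(1,3)$ at an inert prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\parbox{15cm}{\small
\textbf{Abstract} : \it We give a short proof of Muller's automorphic description of the cohomology of the supersingular locus of the $\mathrm{GU}(1,n-1)$ Shimura variety at an inert prime, for $n=3$ or $4$ and for arbitrary algebraic coefficients. This locus is a curve, and we compute directly on it. One short exact sequence of sheaves and an elementary property of Iwahori-Hecke modules replace the analytic geometry, the two spectral sequences and the $\mathrm{Ext}$ computations of the original proof. The same exact sequence also gives all the cohomology groups of the corresponding Rapoport-Zink space at hyperspecial level.}
\end{center}

\tableofcontents

\vspace{1cm}

\textbf{\textsc{Introduction:}} The uniformization theorem of Rapoport and Zink \cite{RZ} presents the basic locus of a PEL Shimura variety as an arithmetic quotient of a moduli space $\mathcal M$ of $p$-divisible groups. The cohomology of this locus is thereby tied to the automorphic forms on an inner form $I$ of the group $\mathbb G$ of the Shimura datum, and Fargues expressed this relation by a spectral sequence in \cite{Far}. To get explicit formulas one needs to know the geometry of $\mathcal M$. For unitary groups of signature $(1,n-1)$ at an odd inert prime $p$, it was determined by Vollaard and Wedhorn in \cite{Vol} and \cite{VW}. When $n=3$ or $4$ the basic, or supersingular, locus $\Sss$ is a union of Fermat curves, and Muller computed its cohomology in \cite{Mul}. The purpose of this paper is to give a direct proof of his result.

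Let $\xi$ be an irreducible algebraic $\Ql$-representation of $\mathbb G$, with weight $w(\xi)$ and local system $\Lxi$. Let $\Axi$ be the space of automorphic forms on $I$ with values in $\xi$. Its constituents are indexed by the family $\Axi(I)$ of automorphic representations $\Pi$ of $I$, repeated according to their multiplicities, such that $\Pi_{\infty}$ is dual to $\xi$. Put $J := I(\mathbb Q_p)$. Let $J_1 \subset J$ be the stabilizer of a Fermat curve in $\mathcal M$, let $J_0$ be the stabilizer of a superspecial point on it, and let $J_{01} := J_0\cap J_1$. The cuspidal unipotent representation $\rho$ of $\mathrm{GU}_3(\mathbb F_p)$ inflates to $J_1$, and compact induction produces from it a supercuspidal representation $\tau_1$ of $J$. We write $\St$ for the Steinberg representation and $\Xun$ for the group of unramified characters. If $\omega_{\Pi_p}$ is the central character of $\Pi_p$, we put $\delta_{\Pi_p} := \omega_{\Pi_p}(p^{-1}\cdot\mathrm{id})p^{-w(\xi)}$. Finally, $\Ql[x]$ is the unramified character of the Weil group $W$ of $\mathbb Q_{p^2}$ sending the geometric Frobenius to $x$. In what follows the level is hyperspecial at $p$, and the cohomology is taken over $\overline{\mathbb F_p}$, in the limit over all levels away from $p$.

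\begin{theo*}[Muller]
Let $n=3$ or $4$. As representations of $\GA\times W$, we have
\begin{align*}
\HH^0(\Sss,\Lxi) & \simeq \bigoplus_{\substack{\Pi\in\Axi(I) \\ \Pi_p \in \Xun}} \Pi^p \otimes \Ql[\delta_{\Pi_p}p^{w(\xi)}],\\
\HH^1(\Sss,\Lxi) & \simeq \bigoplus_{\substack{\Pi\in\Axi(I) \\ \Pi_p \in \Xun\cdot\St}} \Pi^p \otimes \Ql[\delta_{\Pi_p}p^{w(\xi)}] \;\oplus \bigoplus_{\substack{\Pi\in\Axi(I) \\ \Pi_p \in \Xun\cdot\tau_1}} \Pi^p \otimes \Ql[-\delta_{\Pi_p}p^{w(\xi)+1}],\\
\HH^2(\Sss,\Lxi) & \simeq \bigoplus_{\substack{\Pi\in\Axi(I) \\ \Pi_p^{J_1}\neq 0}} \Pi^p \otimes \Ql[\delta_{\Pi_p}p^{w(\xi)+2}].
\end{align*}
\end{theo*}

The proof in \cite{Mul}, which is the only one we know of, goes through the generic fiber $\Man$, an analytic space of dimension $n-1$. Part of its cohomology is obtained from a \v{C}ech spectral sequence, and the result is inserted in Fargues' spectral sequence. The remaining terms are eliminated by a purity argument. The Steinberg representation comes out of an $\mathrm{Ext}^1$ group, computed by Schneider-Stuhler duality and Clifford theory. We use none of these steps. Separating the components of the curve $\Sss$ gives the following statement.

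\begin{prop*}
We have $\HH^2(\Sss,\Lxi) \simeq \Axi^{J_1}$, and there is an exact sequence
$$0 \to \HH^0(\Sss,\Lxi) \to \Axi^{J_0}\oplus \Axi^{J_1} \to \Axi^{J_{01}} \to \HH^1(\Sss,\Lxi) \to (\Axi\otimes\rho)^{J_1} \to 0.$$
\end{prop*}

One may then work with one irreducible representation $\pi$ of $J$ at a time. The point is that $\pi^{J_0}+\pi^{J_1}$ is a submodule of the Iwahori-Hecke module $\pi^{J_{01}}$, which is simple or zero. Thus $\pi$ contributes to the cokernel of the middle arrow only if it has Iwahori-fixed vectors and $\pi^{J_0} = \pi^{J_1} = 0$, and this singles out the unramified twists of $\St$.

Sections 1 to 3 contain the background: the stratification of Vollaard and Wedhorn, the cohomology of the Fermat curve and the uniformization theorem. The original proof depends on these as well. The argument itself is Section 4, and no result of \cite{Mul} is assumed. In Section 5, which the main theorem does not need, we apply the same exact sequence to $\mathcal M$.

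\begin{theo*}
Let $n=3$ or $4$. The groups $\HH_c^b(\Man\widehat{\otimes}\,\mathbb C_p,\Ql)$ for $b = 2n-4$, $2n-3$, $2n-2$ are respectively $\cInd_{J_1}^J\mathbf 1$, $\cInd_{J_1}^J\rho$ and $\cInd_{J^{\circ}}^J\mathbf 1$, where $J^{\circ}$ is generated by $J_0$ and $J_1$. The other groups vanish. The rational Frobenius acts by $(-p)^b$ in degree $b$.
\end{theo*}

This contains the computation of the two highest degrees made in \cite{Mul} for $n=3,4$. We do not consider the results of that paper for other values of $n$. For $n=3$, the supercuspidal part of the cohomology of the whole Rapoport-Zink tower was studied by Ito and Mieda, see \cite{Ito}.

The tools that we combine are classical. Computing the cohomology of a reducible curve from its components and its incidence graph, and reading the graph in terms of automorphic forms on a definite group, is familiar from modular and Shimura curves, see \cite{Rib}. Automorphic forms with values in the cohomology of a Fermat hypersurface describe the cohomology of strata of unitary Shimura varieties in \cite{LTXZZ}, and the geometry of the case $n=3$ is applied to level lowering in \cite{Fu}. The description of the Steinberg representation by its Iwahori-fixed vectors goes back to Borel and Casselman, see \cite{Bor}. Our contribution is the observation that these tools suffice for the full theorem.\\

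\textbf{\textsc{Notations:}} The integer $n$ is $3$ or $4$, the prime $p$ is odd, and $\ell\neq p$ is another prime. We fix an isomorphism $\Ql\simeq\mathbb C$ and an algebraic closure $\mathbb F$ of $\mathbb F_{p^2}$. We write $\mathbb Q_{p^2}$ for the unramified quadratic extension of $\mathbb Q_p$ and $\mathbb Z_{p^2}$ for its ring of integers. A scheme over $\mathbb F_{p^2}$ is regarded as a scheme over $\mathbb F$ together with its $p^2$-power Frobenius endomorphism $\Phi$. On its cohomology the inertia of $W$ acts trivially, and the geometric Frobenius $\Frob$ acts as $\Phi^*$. Omitted coefficients are $\Ql$. Representations of $p$-adic groups are smooth, and $\mathbf 1$ is the trivial one.

\section{The Bruhat-Tits stratification for $n=3,4$}

\subsection{The Rapoport-Zink space and its closed strata}

Let $\mathbb X$ be the standard unitary $p$-divisible group of signature $(1,n-1)$ over $\mathbb F_{p^2}$, as in \cite{VW} Section 2. Frobenius and Verschiebung coincide on its Dieudonn\'e module, so that its $p^2$-Frobenius isogeny $F_{\mathbb X}$ is the multiplication by $p$. The \textbf{Rapoport-Zink space} $\mathcal M$ is the formal scheme over $\mathbb Z_{p^2}$ which parametrizes unitary $p$-divisible groups $X$ of the same signature with a quasi-isogeny $r:X\to\mathbb X$ modulo $p$. Its underlying reduced scheme is $\Mred$. The group $J$ of self-quasi-isogenies of the unitary $p$-divisible group $\mathbb X$ acts by $g\cdot(X,r) = (X,g\circ r)$.

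Covariant Dieudonn\'e theory identifies $J$ with the group of similitudes of a hermitian space $\mathbf V$ over $\mathbb Q_{p^2}$. This space has a basis $v_1,\ldots,v_n$ whose only non-zero products are
$$\{v_1,v_2\} = \{v_2,v_1\} = \{v_3,v_3\} = 1, \qquad \{v_4,v_4\} = p \ \text{ if } n=4.$$
Let $Z = \mathbb Q_{p^2}^{\times}$ be the center of $J$ and let $\varpi := p\cdot\mathrm{id}\in Z$. Let $\alpha: J\to\mathbb Z$ be the valuation of the multiplier and let $J^{\circ} := \mathrm{Ker}(\alpha)$. The image of $\alpha$ consists of the integers $i$ such that $ni$ is even. For such an $i$, let $\mathcal L_i$ be the set of $\mathbb Z_{p^2}$-lattices $\Lambda\subset\mathbf V$ with
$$p^{i+1}\Lambda^{\vee}\subsetneq\Lambda\subset p^i\Lambda^{\vee}.$$
The \textbf{type} of $\Lambda$ is the dimension of $\Lambda/p^{i+1}\Lambda^{\vee}$, which is $1$ or $3$. We view $\mathcal L_i$ as a graph whose edges are the strict inclusions, and we let $\mathcal L$ be the disjoint union of these graphs. The following statement gathers \cite{Vol} Theorem 3.5 and \cite{VW} Theorems 4.8 and 5.1, see also Theorem B and Example G in the introduction of \cite{VW}.

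\begin{theo}\label{Strata}
Each $\mathcal L_i$ is the Bruhat-Tits tree of $\mathrm{SU}(\mathbf V)$. The group $J$ is transitive on the edges of $\mathcal L$ and on its vertices of either type. The scheme $\Mred$ is the union of closed subvarieties $\mathcal M_{\Lambda}$, $\Lambda\in\mathcal L$, which are defined over $\mathbb F_{p^2}$ and satisfy $g\mathcal M_{\Lambda} = \mathcal M_{g\Lambda}$. Moreover:
\begin{enumerate}[label=\upshape(\arabic*),noitemsep]
\item If $\Lambda$ has type $1$ then $\mathcal M_{\Lambda}$ is a point. If $\Lambda$ has type $3$ then $\mathcal M_{\Lambda}$ is the Fermat curve $x_0^{p+1}+x_1^{p+1}+x_2^{p+1}=0$, on which the stabilizer of $\Lambda$ acts through its quotient $\mathrm{GU}(\Lambda/p^{i+1}\Lambda^{\vee})\simeq \mathrm{GU}_3(\mathbb F_p)$ in the natural way.
\item For $\Lambda'\neq\Lambda$, we have $\mathcal M_{\Lambda'}\subset\mathcal M_{\Lambda}$ if and only if $\Lambda'\subset\Lambda$ is an edge. The intersection of two of the $\mathcal M_{\Lambda}$ is either empty or again of this form.
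\end{enumerate}
\end{theo}

For $z\in\Mred(\mathbb F)$, let $\mathcal L_z$ be the full subgraph of $\mathcal L$ on the vertices $\Lambda$ such that $z\in\mathcal M_{\Lambda}$. If $z = \mathcal M_{\Lambda'}$ for some $\Lambda'$ of type $1$, then $\mathcal L_z$ consists of $\Lambda'$ and of its neighbors. Otherwise $z$ lies on exactly one Fermat curve, and $\mathcal L_z$ is a single vertex. In both cases, \textbf{$\mathcal L_z$ is a finite tree}.

\subsection{Parahoric subgroups of $J$}\label{Parahoric}

Let $\Lambda_1$ be the lattice spanned by $v_1,\ldots,v_n$, and let $\Lambda_0$ be obtained by replacing $v_2$ with $pv_2$. They have types $3$ and $1$ and form an edge of $\mathcal L_0$. Their stabilizers $J_1$ and $J_0$ are maximal parahoric subgroups, and $J_{01} := J_0\cap J_1$ is an Iwahori subgroup. We need the Bruhat and Iwasawa decompositions, which in semisimple rank one read as follows, see \cite{Tit} Section 3.3.
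\begin{enumerate}[label={--}]
\item The group $J^{\circ}$ has a Tits system with Borel subgroup $J_{01}$ and infinite dihedral Weyl group $\langle s_0,s_1\rangle$, where $J_{\theta} = J_{01}\sqcup J_{01}s_{\theta}J_{01}$ for $\theta=0,1$. In particular $J_0$ and $J_1$ generate $J^{\circ}$, and inside $J^{\circ}$ they are self-normalizing and not conjugate.
\item If $P\subset J$ is a minimal parabolic subgroup, then $J_0$ and $J_1$ are transitive on $P\backslash J$, whereas $J_{01}$ has two orbits.
\end{enumerate}
Thus the \textbf{unramified characters}, those which are trivial on all compact subgroups, are the characters of $J/J^{\circ}\simeq\mathbb Z$. We choose a generator $u$ of this quotient. If $n=3$, we take $u := \varpi$. If $n=4$, we take the similitude of multiplier $p$ given by
$$u: (v_1,v_2,v_3,v_4)\mapsto (pv_2,v_1,v_4,pv_3),$$
which is called $g_0$ in \cite{Mul}. In this case $u^2=\varpi$ and $u\Lambda_1 = \langle v_1,pv_2,pv_3,v_4\rangle = p\Lambda_0^{\vee}$, so that conjugation by $u$ exchanges $J_0$ and $J_1$. In both cases $u$ normalizes $J_{01}$.

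The normalizer of $J_1$ in $J$ is $ZJ_1$. Indeed, suppose that $hu^k$ normalizes $J_1$, with $h\in J^{\circ}$. Then $u^k$ is central, since otherwise $h$ would conjugate $J_0$ to $J_1$, and it follows that $h\in J_1$.

\section{The cohomology of the Fermat curve}

The group $\mathrm{GU}_3(\mathbb F_p)$ has three irreducible unipotent representations, of degrees $1$, $p(p-1)$ and $p^3$. The second one is cuspidal. We denote it, as well as its inflation to $J_1$, by $\rho$. Put $C := \mathcal M_{\Lambda_1}$. The next result is due to Tate and Thompson, see \cite{Tat}, and we include a proof.

\begin{prop}\label{Fermat}
As representations of $J_1$, the groups $\HH^0(C)$, $\HH^1(C)$, $\HH^2(C)$ are $\mathbf 1$, $\rho$, $\mathbf 1$. On $\HH^b(C)$ we have $\Frob = (-p)^b$.
\end{prop}

\begin{proof}
Only $b=1$ requires an argument. Since $C$ is a smooth plane curve of degree $p+1$, we have $\dim \HH^1(C) = p(p-1)$. The complement of its $p^3+1$ points over $\mathbb F_{p^2}$ is the Deligne-Lusztig variety of a simple reflection, whose $\HH^1_c$ surjects onto $\HH^1(C)$. So all the constituents of $\HH^1(C)$ are unipotent, see \cite{DL} 6.2 and 7.7. None is trivial, because the quotient of $C$ by the diagonal subgroup $\mu_{p+1}^3$ is a line. Comparing dimensions, we get $\HH^1(C)=\rho$. By Schur's lemma $\Frob$ is a scalar $a$, and the trace formula $p^3+1 = 1-a\,p(p-1)+p^2$ gives $a=-p$.
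\end{proof}

By Poincar\'e duality $\rho$ is self-dual. It is trivial on $Z\cap J_1$, so we may extend it to $ZJ_1$ trivially on $Z$ and define
$$\tau_1 := \cInd_{ZJ_1}^J\,\rho.$$
By \cite{MP} Proposition 6.6, if an irreducible representation of the normalizer of a maximal parahoric subgroup contains a cuspidal representation of the reductive quotient, then its compact induction is irreducible and supercuspidal. The reductive quotient of $J_1$ is a central extension of $\mathrm{GU}_3(\mathbb F_p)$, so this applies to $\tau_1$.

\section{The Shimura variety and its $p$-adic uniformization}

We fix a PEL datum as in \cite{VW} Section 6. It involves a central simple algebra, split at $p$, over an imaginary quadratic field in which $p$ is inert. Its similitude group $\mathbb G$ is unramified at $p$ and satisfies $\mathbb G(\mathbb R)\simeq\mathrm{GU}(1,n-1)$. The letter $K$ denotes a sufficiently small, and in particular neat, open compact subgroup of $\GA$. Let $\mathrm S_K$ be Kottwitz's smooth model over $\mathbb Z_{p^2}$ with hyperspecial level at $p$ and level $K$ elsewhere, and let $\Sss_K$ be the reduced \textbf{supersingular locus} of its special fiber.

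Fix a supersingular point $A_0$, and a quasi-isogeny between $\mathbb X$ and the unitary $p$-divisible group attached to $A_0$ by Morita equivalence. The self-quasi-isogenies of $A_0$ with its structures form an inner form $I$ of $\mathbb G$. It is compact modulo center at infinity, and $I(\mathbb A_f) = J\times\GA$. The following is \cite{RZ} Theorem 6.30, see also \cite{VW} Section 6.4.

\begin{theo}\label{Uniformization}
There are isomorphisms of schemes over $\mathbb F$
$$\Theta: I(\mathbb Q)\backslash\big(\Mred\times\GA/K\big)\xrightarrow{\sim}\Sss_K,$$
compatible with the change of $K$ and with the action of $\GA$. They extend to isomorphisms of formal schemes, with $\mathcal M$ on the left and the completion of $\mathrm S_K$ along $\Sss_K$ on the right.
\end{theo}

The subgroup $I(\mathbb Q)$ of $I(\mathbb A_f)$ is discrete and cocompact, so it meets any compact subgroup in a finite group. Since $K$ is neat, we deduce that
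\begin{equation}\label{Free}
I(\mathbb Q)\cap\big(U\times gKg^{-1}\big) = \{1\} \quad\text{for all compact subgroups } U\subset J \text{ and all } g\in\GA.
\end{equation}

Let $\xi$ be an irreducible algebraic representation of $\mathbb G$ on a $\Ql$-vector space $W_{\xi}$. Its \textbf{weight} is the integer $w(\xi)$ such that a scalar $t\in\mathbb Q^{\times}$ acts by $t^{-w(\xi)}$. The groups $\GA$ and $I(\mathbb Q)$ act on $W_{\xi}$ through $\mathbb G(\mathbb Q_{\ell})$. The local system $\Lxi$ on $\Sss_K$ is associated to the $K$-torsor $\varprojlim_{K'}\Sss_{K'}$ and to the representation $W_{\xi}$ of $K$, see \cite{HT} III.2. We put $\HH^b(\Sss,\Lxi) := \varinjlim_K\HH^b(\Sss_K,\Lxi)$.

\begin{lem}\label{LocalSystem}
The pullback of $\Lxi$ to $\Mred\times\GA/K$ is the constant sheaf $W_{\xi}$. On triples $(z,g,v)$ with $v\in W_{\xi}$, the actions of $\gamma\in I(\mathbb Q)$, of $g'\in\GA$ and of the Frobenius of $(\Sss_K,\Lxi)$ are given respectively by
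$$(\gamma z,\gamma g,\xi(\gamma)v),\qquad (z,gg',v),\qquad (\varpi^{-1}\Phi(z),g,v).$$
\end{lem}

\begin{proof}
As $K$ varies, the points $\Theta(z,g)$ define a point of the torsor. The map sending $(z,gK,v)$ to the class of $(\Theta(z,g),\xi(g)^{-1}v)$ is a well defined trivialization, and it gives the first two formulas. For the third one, we must check that $\Phi(\Theta(z,g)) = \Theta(\varpi^{-1}\Phi(z),g)$ at every level. Write $z=(X,r)$. By construction, $\Theta(z,g)$ is an abelian variety $A$ with a quasi-isogeny $f:A\to A_0$, which induces $r$ at $p$ and under which the level structures differ by $g$. Its image by $\Phi$ is $A^{(p^2)}$, with the level structure transported by the Frobenius isogeny $F_A:A\to A^{(p^2)}$. The quasi-isogeny $f\circ F_A^{-1}$ shows that this is $\Theta(z',g)$ with $z' = (X^{(p^2)},r\circ F_X^{-1})$. Since $r^{(p^2)}\circ F_X = F_{\mathbb X}\circ r = pr$, we have $z' = \varpi^{-1}\Phi(z)$.
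\end{proof}

Let $\Axi$ be the space of functions $f:I(\mathbb A_f)\to W_{\xi}$ which are right invariant under an open subgroup and satisfy $f(\gamma h) = \xi(\gamma)f(h)$ for $\gamma\in I(\mathbb Q)$. Under right translations, it decomposes as
\begin{equation}\label{Decomposition}
\Axi\simeq\bigoplus_{\Pi\in\Axi(I)}\Pi_p\otimes\Pi^p,
\end{equation}
see \cite{Far} Section 4.6. By definition, $\varpi^{-1}$ acts on $\Pi_p$ by $\delta_{\Pi_p}p^{w(\xi)}$. The rational central element $p\in I(\mathbb Q)$ acts on $\Axi$ by $p^{-w(\xi)}$, so that $\delta_{\Pi_p}$ is the value of the central character of $\Pi^p$ at $p$. As $p$ lies in the compact group $\prod_{q\neq p}\mathbb Z_q^{\times}$, \textbf{the scalar $\delta_{\Pi_p}$ is a root of unity}.

\section{The cohomology of the supersingular locus}

\subsection{The exact sequence associated to the stratification}

Consider the stabilizer of a type $1$ vertex, of a type $3$ vertex and of an edge, that is $J_{\star}$ for $\star\in\{0,1,01\}$. It acts through a finite quotient on the variety $Y_{\star}$, where $Y_1 := C$ and $Y_0 = Y_{01} := \mathcal M_{\Lambda_0}$ is a point of $C$. We define
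$$T_{\star} := I(\mathbb Q)\backslash\big(I(\mathbb A_f)/K\times Y_{\star}\big)/J_{\star},\qquad \nu_{\star}:T_{\star}\to\Sss_K,\quad [h,y]\mapsto\Theta(h_py,h^p),$$
where $[\gamma hk,y] = [h,ky]$ for $\gamma\in I(\mathbb Q)$ and $k\in J_{\star}$. By \eqref{Free}, the group $I(\mathbb Q)\times J_{\star}$ acts freely on the set $I(\mathbb A_f)/K$, and it has finitely many orbits. Hence $T_{\star}$ is a disjoint union of copies of $Y_{\star}$, one for each orbit. There are natural maps $T_{01}\to T_0$ and $T_{01}\to T_1$ over $\Sss_K$.

\begin{prop}\label{ExactSequence}
There is an exact sequence
$$0 \to \HH^0(\Sss,\Lxi) \to \Axi^{J_0}\oplus \Axi^{J_1} \xrightarrow{\;d\;} \Axi^{J_{01}} \to \HH^1(\Sss,\Lxi) \to (\Axi\otimes\rho)^{J_1} \to 0,$$
where $d(f_0,f_1) = f_1-f_0$, and an isomorphism $\HH^2(\Sss,\Lxi)\simeq\Axi^{J_1}$. They are equivariant for $\GA\times W$, if $\Frob$ acts by $\varpi^{-1}$ on the source and the target of $d$, by $-p\cdot\varpi^{-1}$ on $(\Axi\otimes\rho)^{J_1}$, and by $p^2\cdot\varpi^{-1}$ in degree $2$.
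\end{prop}

\begin{proof}
Fix $K$, and let $s=\Theta(z,g)$ be an $\mathbb F$-point of $\Sss_K$. The stabilizer of $z$ in $J$ preserves a Dieudonn\'e lattice, so it is compact. By \eqref{Free}, the stabilizer of $(z,gK)$ in $I(\mathbb Q)$ is trivial. Therefore
$$\nu_{\star}^{-1}(s)\simeq\{jJ_{\star}\in J/J_{\star}\,|\,z\in jY_{\star}\}.$$
By Theorem \ref{Strata}, for $\star = 0$, $1$, $01$ this is respectively the set of type $1$ vertices, of type $3$ vertices and of edges of $\mathcal L_z$. In particular the proper morphisms $\nu_{\star}$ are finite. Put $\mathcal F_{\star} := (\nu_{\star})_*\nu_{\star}^*\Lxi$ and consider the sequence of constructible sheaves
\begin{equation}\label{Sheaves}
0\to\Lxi\to\mathcal F_0\oplus\mathcal F_1\to\mathcal F_{01}\to 0,
\end{equation}
in which the first map is the pair of pullbacks and the second one is the difference of the pullbacks to $T_{01}$. Its stalk at $s$ is the augmented cochain complex of the tree $\mathcal L_z$, with coefficients in the stalk of $\Lxi$. Hence \eqref{Sheaves} is exact.

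Since $\nu_{\star}$ is finite, we have $\HH^b(\Sss_K,\mathcal F_{\star}) = \HH^b(T_{\star},\nu_{\star}^*\Lxi)$. Given a class $c$ in this group and $h\in I(\mathbb A_f)$, let $c(h)$ be its pullback by $y\mapsto[h,y]$. By Lemma \ref{LocalSystem}, it is an element of $W_{\xi}\otimes\HH^b(Y_{\star})$ which depends only on $hK$, and
$$c(\gamma hk) = (\xi(\gamma)\otimes k^*)\,c(h)\qquad\text{for }\gamma\in I(\mathbb Q),\ k\in J_{\star}.$$
Because the action on $I(\mathbb A_f)/K$ is free, a function satisfying this rule amounts to an arbitrary class on each component of $T_{\star}$. As $k$ acts on $\HH^b(Y_{\star})$ by $(k^{-1})^*$, we obtain
\begin{equation}\label{Components}
\HH^b(\Sss_K,\mathcal F_{\star})\simeq\big(\Axi^K\otimes\HH^b(Y_{\star})\big)^{J_{\star}}.
\end{equation}
For $b=0$, the pullbacks to $T_{01}$ become the inclusions between spaces of invariants.

By Lemma \ref{LocalSystem} again, the action of $g'\in\GA$ and the Frobenius lift compatibly to the three $T_{\star}$, as $[h,y]\mapsto[hg',y]$ and $[h,y]\mapsto[h\varpi^{-1},\Phi(y)]$, and they are the identity on $W_{\xi}$. So the long exact sequence of \eqref{Sheaves} is equivariant, where $g'$ acts on \eqref{Components} by right translation and $\Frob$ acts by $\varpi^{-1}\otimes\Phi^*$. We take the limit over $K$, and we conclude by Proposition \ref{Fermat} and the fact that $Y_0=Y_{01}$ is a point.
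\end{proof}

\subsection{Vectors fixed by parahoric subgroups}

The \textbf{Steinberg representation} $\St$ is the quotient of the space of locally constant functions on $P\backslash J$ by the constants. It is irreducible, see \cite{BW} X.4. Taking invariants under an open compact subgroup is exact, so the orbit counts of Section \ref{Parahoric} give
\begin{equation}\label{Steinberg}
\St^{J_0}=\St^{J_1}=0,\qquad \dim\St^{J_{01}}=1.
\end{equation}

\begin{prop}\label{Local}
Let $\pi$ be an irreducible representation of $J$.
\begin{enumerate}[label=\upshape(\arabic*),noitemsep]
\item The space $\pi^{J_0}\cap\pi^{J_1}$ is a line if $\pi\in\Xun$, and is zero otherwise.
\item The space $\pi^{J_{01}}/(\pi^{J_0}+\pi^{J_1})$ is a line if $\pi\in\Xun\cdot\St$, and is zero otherwise.
\item The space $(\pi\otimes\rho)^{J_1}$ is a line if $\pi\in\Xun\cdot\tau_1$, and is zero otherwise.
\item The space $\pi^{J_1}$ has dimension at most $1$.
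\end{enumerate}
\end{prop}

Before the proof, we recall an elementary fact, see \cite{BH} Section 4.3. If $U$ is an open compact subgroup, then $\pi\mapsto\pi^U$ is a bijection between the classes of irreducible representations with $\pi^U\neq0$ and those of simple modules over the Hecke algebra of $(J,U)$.

Let $\mathcal H$ be the Hecke algebra of $(J,J_{01})$, with $J_{01}$ of volume $1$. Let $e_{\theta}\in\mathcal H$ be the idempotent which projects onto the $J_{\theta}$-invariants, and write $u$ and $\varpi$ also for the characteristic functions of $uJ_{01}$ and $\varpi J_{01}$. Then \textbf{$\mathcal H$ is generated by $e_0$, $e_1$ and $u^{\pm1}$}. Indeed, the characteristic function of $J_{01}s_{\theta}J_{01}$ is $[J_{\theta}:J_{01}]e_{\theta}-1$. Every double coset is of the form $J_{01}wu^kJ_{01}$ with $w\in\langle s_0,s_1\rangle$, and its characteristic function is the product of the preceding ones along a reduced word for $w$, multiplied by $u^k$.

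\begin{proof}
(1) The intersection is $\pi^{J^{\circ}}$, which is a subrepresentation since $J^{\circ}$ is normal. If it is non-zero, then $\pi$ is an irreducible representation of $J/J^{\circ}\simeq\mathbb Z$, hence a character. The converse is clear.

(2) Put $M := \pi^{J_{01}}$. The subspace $\pi^{J_0}+\pi^{J_1} = e_0M+e_1M$ is stable under $e_0$ and $e_1$, because it contains their images. It is stable under $u^{\pm1}$, which fixes or exchanges the two summands. It is therefore a submodule of $M$, which is simple or zero. So the quotient is non-zero if and only if
$$M\neq0\quad\text{and}\quad e_0M=e_1M=0.$$
In this case $M$ is a simple $\Ql[u^{\pm1}]$-module. Thus it is a line, and the scalar by which $u$ acts on it determines $\pi$. By \eqref{Steinberg}, all the twists $\chi\cdot\St$ with $\chi\in\Xun$ satisfy the displayed condition. Twisting multiplies the scalar by $\chi(u)$, which is arbitrary in $\Ql^{\times}$. So there is no other such $\pi$.

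(3) Since $\rho$ is self-dual, the space is $\mathrm{Hom}_{J_1}(\rho,\pi)$. If $Z\cap J_1=\mathbb Z_{p^2}^{\times}$ acts non-trivially on $\pi$, then this space is zero and $\pi\notin\Xun\cdot\tau_1$. Otherwise, after an unramified twist we may assume that $Z$ acts trivially. Then
$$\mathrm{Hom}_{J_1}(\rho,\pi) = \mathrm{Hom}_{ZJ_1}(\rho,\pi) = \mathrm{Hom}_J(\tau_1,\pi),$$
and Schur's lemma applies.

(4) Let $R := \Ql[\varpi^{\pm1}]$, a central subalgebra of $\mathcal H$. Put $y := e_0$ if $n=3$, and $y := u$ if $n=4$, in which case $e_0=ue_1u^{-1}$. Then $\mathcal H$ is generated over $R$ by $e_1$ and $y$, and $y^2$ is $y$ or $\varpi$. So $\mathcal H$ is spanned over $R$ by the alternating words in $e_1$ and $y$. It follows that the Hecke algebra $e_1\mathcal He_1$ of $(J,J_1)$ is generated over $R$ by the single element $e_1ye_1$. It is thus commutative and finitely generated, and its simple modules are lines.
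\end{proof}

\subsection{The automorphic description}

\begin{theo}\label{Main}
As representations of $\GA\times W$, we have
\begin{align*}
\HH^0(\Sss,\Lxi) & \simeq \bigoplus_{\Pi_p \in \Xun} \Pi^p \otimes \Ql[\delta_{\Pi_p}p^{w(\xi)}],\\
\HH^1(\Sss,\Lxi) & \simeq \bigoplus_{\Pi_p \in \Xun\cdot\St} \Pi^p \otimes \Ql[\delta_{\Pi_p}p^{w(\xi)}] \;\oplus \bigoplus_{\Pi_p \in \Xun\cdot\tau_1} \Pi^p \otimes \Ql[-\delta_{\Pi_p}p^{w(\xi)+1}],\\
\HH^2(\Sss,\Lxi) & \simeq \bigoplus_{\Pi_p^{J_1}\neq 0} \Pi^p \otimes \Ql[\delta_{\Pi_p}p^{w(\xi)+2}],
\end{align*}
where each sum runs over the $\Pi\in\Axi(I)$ which satisfy the indicated condition.
\end{theo}

\begin{proof}
We insert \eqref{Decomposition} in Proposition \ref{ExactSequence}. The map $d$ respects this decomposition, and $\varpi^{-1}$ acts on the summand of $\Pi$ by $\delta_{\Pi_p}p^{w(\xi)}$. The spaces
$$\mathrm{Ker}(d),\qquad\mathrm{Coker}(d),\qquad(\Axi\otimes\rho)^{J_1},\qquad\Axi^{J_1}$$
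are then computed by points (1), (2), (3), (4) of Proposition \ref{Local}. With their Frobenius actions, they are the four sums of the statement in this order. It only remains to split the extension
$$0\to\mathrm{Coker}(d)\to\HH^1(\Sss,\Lxi)\to(\Axi\otimes\rho)^{J_1}\to0.$$
The middle term is a union of finite dimensional $\Frob$-stable subspaces. So it is the direct sum of the generalized eigenspaces of $\Frob$, and these are stable under $\GA\times W$. Up to roots of unity, the eigenvalues are $p^{w(\xi)}$ on the left term and $p^{w(\xi)+1}$ on the right term. The sum of the generalized eigenspaces of the second kind therefore maps isomorphically onto the right term.
\end{proof}

\section{The cohomology of the Rapoport-Zink space for $n=3,4$}

Let $\Man$ be the Berkovich generic fiber of $\mathcal M$. Its cohomology is always taken over $\mathbb C_p$, and $\HH^b_c(\Man)$ is the limit of the compactly supported cohomology of its relatively compact open subspaces. We let $W$ act through the $\mathbb Z_{p^2}$-structure of $\mathcal M$, so that $\Frob$ is the \textbf{rational Frobenius} of \cite{Mul}.

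We use the standard comparison between a variety and its tube, which is also the analytic input of \cite{Mul}. Let $Y$ be a proper closed subvariety of the special fiber of a smooth quasi-projective scheme of relative dimension $m$ over the Witt vectors of $\mathbb F$. Let $U_Y$ be its tube, that is the generic fiber of the formal completion along $Y$. Then
\begin{equation}\label{Tube}
\HH^b_c(U_Y)\simeq\HH^{2m-b}(Y)^{\vee}(-m),
\end{equation}
compatibly with the inclusions $Y\subset Y'$ and with the isomorphisms between formal completions. More precisely, with coefficients $\mathbb Z/\ell^k\mathbb Z$ the natural map $\HH^{\bullet}(Y)\to\HH^{\bullet}(U_Y)$ is an isomorphism by \cite{Ber96} Section 3, and Poincar\'e duality holds on $U_Y$ by \cite{Ber93} Theorem 7.3.1. The group $\HH^b_c(U_Y,\mathbb Z_{\ell})$ is the projective limit of the groups $\HH^b_c(U_Y,\mathbb Z/\ell^k\mathbb Z)$ by \cite{Hub} Theorem 3.3.

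\begin{theo}
We have isomorphisms of representations of $J$
$$\HH_c^{2n-4}(\Man)\simeq\cInd_{J_1}^J\mathbf 1,\qquad \HH_c^{2n-3}(\Man)\simeq\cInd_{J_1}^J\rho,\qquad \HH_c^{2n-2}(\Man)\simeq\cInd_{J^{\circ}}^J\mathbf 1,$$
and the other groups vanish. The inertia acts trivially, and $\Frob=(-p)^b$ on $\HH^b_c(\Man)$.
\end{theo}

\begin{proof}
Let $Y\subset\Mred$ be a finite union of Fermat curves. The set of $j\in J$ such that $jY$ meets $Y$ is compact, so for $K$ small enough it contains no non-trivial element of $I(\mathbb Q)\cap K$. Theorem \ref{Uniformization} then identifies the completion of $\mathcal M$ along $Y$ with a completion of $\mathrm S_K$, and \eqref{Tube} applies with $m=n-1$. The tubes $U_Y$ form a filtered open cover of $\Man$, so that
$$\HH_c^{2n-2-a}(\Man)\simeq\varinjlim_Y\,\HH^a(Y)^{\vee}(1-n).$$
Let $\mathcal L_Y$ be the full subgraph of $\mathcal L$ on the vertices $\Lambda$ with $\mathcal M_{\Lambda}\subset Y$. We form the analogue of \eqref{Sheaves} for the constant sheaf on $Y$, using the vertices and the edges of $\mathcal L_Y$. It is exact, since $\mathcal L_z\cap\mathcal L_Y$ is a tree for every $z\in Y(\mathbb F)$. The map $d$ is now the coboundary of the finite forest $\mathcal L_Y$, so it is surjective. Hence
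$$\HH^0(Y)=\HH^0(\mathcal L_Y),\qquad \HH^a(Y)=\bigoplus_{\Lambda\in\mathcal L_Y\text{ of type }3}\HH^a(\mathcal M_{\Lambda})\quad\text{for } a\geq1.$$
We dualize and pass to the limit. For $a=0$ we get the vector space with basis the set $J/J^{\circ}$ of connected components of $\mathcal L$. For $a\geq1$ we get $\cInd_{J_1}^J\HH^a(C)^{\vee}$. The result follows from Proposition \ref{Fermat}, the eigenvalue of $\Frob$ being $(-p)^{-a}p^{2n-2}$.
\end{proof}

\end{document}
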